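\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\Lines}{\mathsf{Lines}}
\newcommand{\Forest}{\mathsf{Forest}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{The limits of synergy in differential privacy:\\ Optimal separations for a small curator with local randomizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(m,n)$-hybrid model of differential privacy, a curator holding $m$ examples cooperates with $n$ local agents. Beimel, Korolova, Nissim, Sheffet, and Stemmer exhibited concept classes that are learnable in this model but not by either side alone. Their separations need pure privacy and a bound on the number of rounds. We remove both restrictions and determine how large a separation can be.

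Under $\eps$-differential privacy, a class that is PAC learnable in the hybrid model can require $\Theta(m+\eps n)$ examples from a curator alone and $2^{\Theta(\eps m)}n$ agents in the local model, and never more. Under $(\eps,\delta)$-differential privacy, once $m\gg\log(1/\delta)/\eps$, the first quantity becomes $\Theta(m+\sqrt{n\log(1/\delta)})$ and the second is unbounded. We also show that learning $c$-bit parities takes $\Theta(2^c/\eps^2)$ local agents with any number of rounds, which proves a conjecture of Joseph, Mao, and Roth.
\end{abstract}

\section{Introduction}

The local model of differential privacy asks individuals to trust no one, and pays for this in accuracy. The hybrid model of Avent et al.~\cite{Blender} adds a curator who is trusted by a few individuals. Beimel et al.~\cite{BKNSS} showed that the combination can do more than its parts. Their main learning separation \cite[Theorem~3.4]{BKNSS} concerns the XOR of a parity and a threshold. For constant $\eps$, this class has a non-interactive hybrid learner with $m=O(c)$ and $n=O(c^6\log c)$. A curator alone needs $\Omega(m^2)$ examples, and a local protocol needs $2^{\Omega(c)}$ \emph{messages}.

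This leaves three questions. First, a bound on messages does not exclude a few agents who talk for a long time. Whether such agents can learn parity is left open in~\cite{BKNSS}, and Joseph, Mao, and Roth~\cite{JMR} conjecture that they cannot. The restriction is a real one, since returning to the same agents can save an exponential factor on other tasks~\cite{JMR}. Second, separations under approximate privacy are left open in~\cite{BKNSS}. Third, the curator's lower bound is far below $n$, and it is natural to ask for the largest possible gaps. The later work on the hybrid model that we know of concerns mean estimation~\cite{ADK} and transfer learning~\cite{KS}, and does not address these questions.

\subsection{This work: The optimal separations}

We answer all three questions. Write $\Lambda=\ln(1/\delta)$. Among all classes that are learnable to constant accuracy in the $(m,n)$-hybrid model, the largest costs of learning alone are as follows (see Theorem~\ref{thm:main} for the formal statement).

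\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
hybrid learner & curator alone & local agents alone\\\hline
$\delta=0$, non-interactive & $\Theta(m+\eps n)$ & $\Theta(n)+2^{\Theta(\eps m)}/\eps^2$\\
$\delta=0$, interactive & $\Theta(m+\eps n)$ & $2^{\Theta(\eps m)}\,n$\\
$\delta>0$, $\eps m\le\Lambda/4$ & $\Theta(m+\min\{\eps n,\sqrt{n\Lambda}\})$ & as for $\delta=0$\\
$\delta>0$, $\eps m\gg\Lambda$ & $\Theta(m+\sqrt{n\Lambda})$ & unbounded
\end{tabular}
\end{center}

In each row one class attains both entries, and the local lower bounds allow any number of rounds. For $\delta=0$ the classes have VC dimension at most $5$, so the gaps are due entirely to privacy. With the values of $m$ and $n$ in \cite[Theorem~3.4]{BKNSS}, the first row raises the curator's lower bound from $\Omega(c^2)$ to the optimal $\Omega(c^6\log c)$, and replaces $2^{\Omega(c)}$ messages by $2^{\Omega(c)}$ agents.

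\paragraph{Learning parity with any number of rounds.}
We show that the power of a local protocol to distinguish a distribution from a fixed reference is controlled by a single random statistical query (Section~\ref{sec:parity}). This gives the tight bound for parity, and removes the restriction on rounds from the local lower bounds for the parity-based tasks of~\cite{BKNSS}.

The starting point is an inequality for Hellinger distance due to Jayram~\cite{Jayram} and Braverman et al.~\cite{BGMNW}. It was used for detecting correlations with little communication in~\cite{DS}. Duchi and Rogers~\cite{DR} brought this line of work to fully interactive local privacy, for data with independent coordinates; see also~\cite{JMNR} on simple hypothesis testing and~\cite{Asi} on selection. We combine the inequality with a pointwise bound on likelihood ratios. This needs no independence between coordinates, and handles $\delta>0$ with no dependence on the domain size.

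\paragraph{Learning lines.}
Lines in $\F_p^2$ are known to be hard for statistical queries~\cite{Feldman}, and to separate pure from approximate private learning~\cite{FX}. We show that on this class the resources of the two sides \emph{multiply}. The curator reduces the number of candidate slopes by a factor of $2^{\Omega(\eps m)}$, and the agents search among the rest (Section~\ref{sec:lines}).

\paragraph{Learning paths in a forest.}
For the curator's lower bound we need a class on which non-interactive agents lose as little as possible. We show that $d$ paths in binary trees of depth $L$ can be learned by $O(d^2L/\eps^2)$ such agents, while a curator needs $\Omega(dL/\eps)$ examples when $L\lesssim\Lambda$ (Section~\ref{sec:forest}).

\paragraph{No larger separation exists.}
Each side can simulate a hybrid learner at the cost shown in the table (Section~\ref{sec:sim}).

\paragraph{Local protocols and statistical queries.}
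In Appendix~\ref{sec:sq} we simulate any local protocol with $n$ agents on a domain $Z$ by $O(\eps^2n^2\log|Z|)$ agents who send one bit each, and also by statistical queries. Thus, for examples of polynomial bit length, the equivalence of local and statistical query learning~\cite{KLNRS} holds with unrestricted interaction.

\subsection{Discussion and future work}

We determine the extremal separations. We do not characterize the hybrid complexity of each individual class, nor the constant in the exponent $\Theta(\eps m)$. Our simulations lose a constant factor in accuracy, and the simulation by a curator weakens $\delta$ to $n\delta\le\sqrt\delta$. The lower bounds are proved against these weaker guarantees, so the two sides match. Running time is not considered.

\section{Preliminaries}

\subsection{The hybrid model}

We use the model of~\cite{BKNSS}. Domains are finite and $0<\eps\le1$. Two distributions are \emph{$(\eps,\delta)$-close} if each gives every event at most $e^\eps$ times the probability given by the other, plus $\delta$. A curator holding $m$ inputs and $n$ agents holding one input each exchange messages with a referee, who produces the output. The parties have independent coins, and shared randomness counts as a message from the referee. A protocol is \emph{$(\eps,\delta)$-private} if, for every party and every adversary controlling all the others, changing one of the party's inputs leads to $(\eps,\delta)$-close views. We say \emph{$\eps$-private} when $\delta=0$. The local model is the case $m=0$, and the curator model is the case $n=0$.

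A protocol is \emph{non-interactive} if the curator and the agents each send one message, simultaneously. More generally, it is \emph{agents-first} if the referee finishes with the agents before hearing from the curator. The transcript consists of all messages and the output. We assume that a protocol has finitely many possible transcripts, but place no bound on their number or length. A protocol that only halts almost surely can be truncated, at no cost in privacy and an arbitrarily small cost in success probability.

We write $Dg=\E_{z\sim D}\,g(z)$ and $H^2(P,Q)=\sum_\pi(\sqrt{P(\pi)}-\sqrt{Q(\pi)})^2$. Recall that $d_{\rm TV}\le H$.

\subsection{Preliminaries from learning theory and private learning}

A learner receives i.i.d.\ examples from an arbitrary distribution, labeled by a concept in a class $\cC$, and outputs an arbitrary hypothesis. It is an \emph{$(\alpha,\beta)$-PAC learner} if its error exceeds $\alpha$ with probability at most $\beta$. It is \emph{$\alpha$-accurate} if its expected error is at most $\alpha$. Below, $\alpha>0$ is an arbitrarily small constant on which the $O(\cdot)$ notation may depend.

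\begin{definition}\label{def:main}
Let $C_0$ be a sufficiently large absolute constant. The parameters are \emph{admissible} if
$$m\ge C_0/\eps,\qquad n\ge C_0/\eps^2,\qquad 0\le\delta\le(m+n)^{-2}.$$
Let $\Lambda=\ln(1/\delta)$, with $\Lambda=\infty$ for $\delta=0$. A \emph{hybrid learner} is an $(\eps,\delta)$-private $(\frac1{100},\frac1{100})$-PAC learner in the $(m,n)$-hybrid model. For a class $\cC$:
\begin{itemize}
\item $M(\cC)$ is the least sample size of an $(\eps,\sqrt\delta)$-private $(\frac14,\frac14)$-PAC learner in the curator model.
\item $N(\cC)$ is the least $N$ for which there is an $(\eps,\frac1{1000N})$-private $(\frac14,\frac14)$-PAC learner in the local model with $N$ agents and any number of rounds.
\end{itemize}
\end{definition}

For admissible parameters, $n\delta\le\sqrt\delta$ and $1/\eps\le\sqrt n\le\delta^{-1/4}$. We use the following known results.

\begin{fact}[Group privacy]\label{f:group}
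If $s$ inputs of an $(\eps,\delta)$-private party are changed, the probabilities of any event before and after the change satisfy $\Pr[E]\le e^{\eps s}(\Pr'[E]+\delta/\eps)$.
\end{fact}

\begin{fact}[Concurrent composition {\cite[Theorem~1]{Lyu}}, \cite{VZ}, with the bound of~\cite{DRV}]\label{f:comp}
Suppose that each of $n$ parties has two strategies that are $(\eps,\delta)$-close against every adversary. Let an adversary interact with all the parties in any order. For every $\delta'\in(0,1)$, its views when all use the first strategy and when all use the second are $(\eps\sqrt{2n\ln(1/\delta')}+2n\eps^2,\ n\delta+\delta')$-close.
\end{fact}

Taking $\delta'=1/4$ and using $2\eps\sqrt n\le1+\eps^2n$, we see that changing the inputs of \emph{all} $n$ agents gives
\begin{equation}\label{eq:all}
\Pr[E]\le e^{1+3\eps^2n}\,{\Pr}'[E]+\tfrac14+n\delta .
\end{equation}

\begin{fact}[Sampling {\cite[Lemma~4.14]{BNSV}}]\label{f:sample}
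Running an $(\eps,\delta)$-private algorithm on $s$ entries drawn with replacement from a database of size $M\ge2s$ is $(6\eps s/M,\ e^{6\eps s/M}\cdot4s\delta/M)$-private. This extends to an interactive party by applying it to each adversary.
\end{fact}

\begin{fact}[Exponential mechanism~\cite{MT,KLNRS}]\label{f:exp}
Let $H_1,\dots,H_K$ be sets of hypotheses whose union has VC dimension $V$. An $\eps$-private curator with $O(V+(1+\log K)/\eps)$ examples can find, with probability $1-\alpha$, an index $i$ such that the best error in $H_i$ is within $\alpha$ of the best error in the union. (Score $i$ by the least number of mistakes in $H_i$, and use uniform convergence.) For singletons, $V\le\log_2K$.
\end{fact}

Let $\lambda=\tanh(\eps/2)\ge\eps/3$. For $g\in[-1,1]$, \emph{randomized response} $\RR(g)$ is a random sign with mean $\lambda g$. It is $\eps$-private.

\begin{fact}[Median elimination~\cite{EMM}]\label{f:select}
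Given $K$ hypotheses, an $\eps$-private local protocol with $O(K/\eps^2)$ agents finds, with probability $1-\alpha$, one whose error is within $\alpha$ of the best. (Each hypothesis is an arm. To pull it, a fresh agent applies $\RR$ to $+1$ if the hypothesis is correct on its example, and to $-1$ otherwise.)
\end{fact}

\begin{fact}[Stable histograms~\cite{KKMN,BNS16}]\label{f:hist}
For $0<\delta\le1/2$ there is an $(\eps,\delta)$-private algorithm that takes $k\ge O(\Lambda/\eps)$ items from any domain and outputs some of them. With probability $1-\alpha$, the output includes every item that occurs at least $k/3$ times.
\end{fact}

\section{Learning parity with any number of rounds}\label{sec:parity}

Let $\Pi$ be a local protocol with $n$ agents on a domain $Z$, and let $\Pi(D)$ be the distribution of its transcript on i.i.d.\ inputs from $D$. Fix distributions $D$ and $U$. For $A\subseteq[n]$, let $P_A$ be the distribution of the transcript when the agents in $A$ draw from $D$ and the others draw from $U$. We first recall, with proof, the inequality of Jayram and Braverman et al.

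\begin{lemma}[\cite{Jayram,BGMNW}]\label{l:jayram}
$H^2(P_{[n]},P_\emptyset)\le4\sum_{i=1}^nH^2(P_{\{i\}},P_\emptyset)$.
\end{lemma}
\begin{proof}
As the parties have independent coins, the probability of a transcript factors as
\begin{equation}\label{eq:product}
\Pr[\pi\mid z_1,\dots,z_n]=q_0(\pi)\prod_iq_i(\pi,z_i).
\end{equation}
Hence $P_AP_B=P_{A\cup B}P_\emptyset$ pointwise for disjoint $A,B$. With $u_A=\sqrt{P_A}-\sqrt{P_\emptyset}$, this gives $\|u_A-u_B\|^2=\|u_{A\cup B}\|^2$. For a partition of $[n]$ into an even number of blocks $A_1,\dots,A_t$, we get
$$\sum_{i<j}\|u_{A_i\cup A_j}\|^2=\sum_{i<j}\|u_{A_i}-u_{A_j}\|^2\le t\sum_i\|u_{A_i}\|^2 .$$
A random perfect matching of the blocks contains each pair with probability $1/(t-1)$. So we can merge the blocks in pairs while increasing $\sum_i\|u_{A_i}\|^2$ by a factor of at most $t/(t-1)$. Add silent agents to make $n$ a power of two, start from singletons, and merge until one block remains. The total factor is at most $\prod_{k\ge1}(1-2^{-k})^{-1}<4$.
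\end{proof}

We next use privacy. The point of the following lemma is that $\nu$ does not depend on $D$.

\begin{lemma}\label{l:query}
Let $\Pi$ be $(\eps,\delta)$-private. For every $U$ there is a distribution $\nu_U$ over functions $g:Z\to[-1,1]$ such that, for every $D$,
$$H^2(\Pi(D),\Pi(U))\le24n\eps^2\,\E_{g\sim\nu_U}(Dg-Ug)^2+32n\delta .$$
\end{lemma}
\begin{proof}
Let $Q=\Pi(U)$ and fix an agent $i$. Let $R_z$ be the distribution of the transcript when agent $i$ holds $z$ and the others draw from $U$. The distributions $R_z$ are pairwise $(\eps,\delta)$-close and $Q=\E_{z\sim U}R_z$, so each $R_z$ is $(\eps,\delta)$-close to $Q$.

Clip the ratio $R_z(\pi)/Q(\pi)$ to the interval $[e^{-\eps},e^\eps]$, and write the clipped value as $\cosh\eps+g_{i,\pi}(z)\sinh\eps$ with $|g_{i,\pi}|\le1$. Set $g_{i,\pi}=0$ if $Q(\pi)=0$. Then
$$R_z(\pi)=Q(\pi)\bigl(\cosh\eps+g_{i,\pi}(z)\sinh\eps\bigr)+r_z(\pi),$$
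where
$$\|r_z\|_1=\sum_\pi\bigl(R_z(\pi)-e^\eps Q(\pi)\bigr)_++\sum_\pi\bigl(e^{-\eps}Q(\pi)-R_z(\pi)\bigr)_+\le2\delta.$$
Since $P_{\{i\}}-Q=\sum_z(D(z)-U(z))R_z$, we obtain $P_{\{i\}}-Q=a+b$ with
$$a(\pi)=Q(\pi)\,(Dg_{i,\pi}-Ug_{i,\pi})\sinh\eps,\qquad\|b\|_1\le4\delta .$$
If $p,q\ge0$ and $p-q=a+b$, then
$$(\sqrt p-\sqrt q)^2\le\min\{|a+b|,\ (a+b)^2/q\}\le4a^2/q+2|b|,$$
as one sees by considering which of $|a|,|b|$ is larger. (When $q=0$ we have $a=0$, and the term $4a^2/q$ is omitted.) Summing over $\pi$ and using $4\sinh^2\eps\le6\eps^2$ gives
$$H^2(P_{\{i\}},Q)\le6\eps^2\,\E_{\pi\sim Q}(Dg_{i,\pi}-Ug_{i,\pi})^2+8\delta .$$
Let $\nu_U$ be the distribution of $g_{i,\pi}$ for uniform $i$ and $\pi\sim Q$, and apply Lemma~\ref{l:jayram}.
\end{proof}

The proof uses privacy only for honest executions, so it also covers the definition in~\cite{JMR}. The quantity $\kappa$ in the next lemma is the one that governs lower bounds for non-interactive local protocols (see~\cite{CU}).

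\begin{lemma}\label{l:kappa}
Let $(D_v)$ be a finite family of distributions over labeled examples, each consistent with a concept in $\cC$. Let $U$ be a distribution whose label is uniform and independent of the point. Suppose that $\E_v(D_vg-Ug)^2\le\kappa\le1/16$ for every $g$ with values in $[-1,1]$. Then every $(\eps,\delta)$-private $(\frac14,\frac14)$-PAC learner for $\cC$ with $n$ local agents satisfies
$$24n\eps^2\kappa+32n\delta\ge1/4.$$
In particular, $N(\cC)\ge1/(120\eps^2\kappa)$.
\end{lemma}
\begin{proof}
For a hypothesis $h$, let $g_h(x,\sigma)$ be $+1$ if $h(x)=\sigma$ and $-1$ otherwise. Then $Ug_h=0$, and $h$ has error at most $1/4$ on $D_v$ exactly when $D_vg_h\ge1/2$. This holds for at most a $4\kappa\le1/4$ fraction of the $v$'s. So, on average over $v$, the output is good for $D_v$ with probability at most $1/4$ under $\Pi(U)$, and at least $3/4$ under $\Pi(D_v)$. Thus $\E_vH^2(\Pi(D_v),\Pi(U))\ge(\E_vd_{\rm TV})^2\ge1/4$. Now average Lemma~\ref{l:query} over $v$.
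\end{proof}

Let $\Parity_c$ be the class of functions $x\mapsto\langle k,x\rangle\bmod2$ on $\{0,1\}^c$.

\begin{theorem}\label{thm:parity}
Let $c\ge4$. Every $(\eps,\delta)$-private $(\frac14,\frac14)$-PAC learner for $\Parity_c$ in the local model has $\Omega(\min\{2^c/\eps^2,1/\delta\})$ agents, whatever the number of rounds. Moreover, $N(\Parity_c)=\Theta(2^c/\eps^2)$.
\end{theorem}
\begin{proof}
Let $D_k$ be the distribution of $(x,\langle k,x\rangle)$ for uniform $x$, and let $U$ be uniform. Then $D_kg-Ug$ is the $k$th Fourier coefficient of $(g(x,0)-g(x,1))/2$. By Parseval's identity, Lemma~\ref{l:kappa} applies with $\kappa=2^{-c}$. The upper bound is Fact~\ref{f:select}.
\end{proof}

Some condition on $\delta$ is needed: $O(c/\delta)$ agents can learn parity if each reveals its example with probability $\delta$.

\begin{remark}
The same lower bound holds for the parity XOR threshold class of~\cite{BKNSS}, which contains $\Parity_c$. It also holds for their 1-out-of-$2^d$-parity and parity-chooses-secret tasks with $\beta=1/4$. In the first task, let all the parities equal $k$. In the second, let the parity be $k$ and let the secret $s_j$ be the first bit of $j$. In both cases an agent can generate its input from an example of $D_k$, and the output reveals the first bit of $k$ with probability $3/4$. Under $U$ this probability averages to $1/2$, so Lemma~\ref{l:query} gives $24n\eps^22^{-c}+32n\delta\ge1/16$.
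\end{remark}

\section{Learning lines}\label{sec:lines}

From now on every domain includes a dummy point $\bot$ that all concepts label $0$. For a prime $p$, let $\Lines_p$ be the class of indicators of the lines $\{(u,au+t):u\in\F_p\}$ with $a,t\in\F_p$. Its VC dimension is at most $2$. We begin with the lower bound.

\begin{lemma}\label{l:lineslb}
For $p\ge17$, $N(\Lines_p)\ge p/(120\eps^2)$.
\end{lemma}
\begin{proof}
Let $D_\ell$ give, with equal probability, a uniform point of $\ell$ labeled $1$ or a uniform point of $\F_p^2\setminus\ell$ labeled $0$. Let $U$ be uniform on $\F_p^2\times\{0,1\}$. For $f:\F_p^2\to[-1,1]$, let $\Delta_\ell(f)$ be the average of $f$ on $\ell$ minus its average on the plane. For random $a,t$, the values $au+t$ are uniform and pairwise independent, so $\E_\ell\,\Delta_\ell(f)^2\le1/p$. Also,
$$D_\ell g-Ug=\tfrac12\Delta_\ell(g(\cdot,1))-\tfrac1{2(p-1)}\Delta_\ell(g(\cdot,0)).$$
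By the triangle inequality in $L^2$, Lemma~\ref{l:kappa} applies with $\kappa=1/p$.
\end{proof}

We now divide the search for the slope between the curator and the agents. The random sets in the proof are a probabilistic representation in the sense of~\cite{BNS13}.

\begin{lemma}\label{l:linesub}
Let $K,s$ be positive integers with $p\le Ks$. Then $\Lines_p$ has an $\alpha$-accurate $\eps$-private learner with $O((1+\log K)/\eps)$ examples for the curator and $O(s/\eps^2)$ agents. If $s=1$, the agents are not needed.
\end{lemma}
\begin{proof}
Partition the slopes into at most $K$ blocks of size at most $s$. The protocol is as follows.
\begin{itemize}
\item The curator applies Fact~\ref{f:exp}, with $H_i$ the set of lines whose slope is in block $i$. It sends the chosen block to the referee.
\item The referee draws $\lceil(2/\alpha)\ln(1/\alpha)\rceil$ sets $T\subseteq\F_p$, including each element independently with probability $\alpha$. For each such $T$ and each slope $a$ in the block, it forms the hypothesis $h_{a,T}$ that labels $(u,v)$ by $1$ if and only if $v-au\in T$.
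\item The agents select one of these $O(s)$ hypotheses using Fact~\ref{f:select}.
\end{itemize}
Privacy is immediate. With probability $1-\alpha$, the block contains the slope of a line $\ell'=(a,t)$ with error at most $\alpha$. Conditioned on $t\in T$, the hypothesis $h_{a,T}$ is $1$ on $\ell'$, and is $1$ on any other given point with probability at most $\alpha$. By Markov's inequality, each $T$ gives, with probability at least $\alpha/2$, a hypothesis that differs from $\ell'$ on mass at most $2\alpha$. Some $T$ does so with probability $1-\alpha$. The final error is therefore at most $4\alpha$ with probability $1-3\alpha$, and we rescale $\alpha$.

If $s=1$, the curator instead draws the sets itself and applies Fact~\ref{f:exp} to all $O(p)$ hypotheses $h_{a,T}$.
\end{proof}

With approximate privacy the dependence on $p$ disappears. This was shown by Feldman and Xiao~\cite{FX}; we include a proof.

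\begin{lemma}\label{l:linesapx}
For $0<\delta\le1/2$, $\Lines_p$ has an $\alpha$-accurate $(\eps,\delta)$-private learner in the curator model with $O(\Lambda/\eps)$ examples.
\end{lemma}
\begin{proof}
Split the sample into $O(\Lambda/\eps)$ groups of sufficiently large constant size. Map each group to the affine hull of its positive points, apply Fact~\ref{f:hist}, and output the union of the released hulls. One example affects one hull, so this is private.

Every hull is contained in the target line $\ell$, so there are no false positives. We may thus assume that $\ell$ has mass more than $2\alpha$. Let $x$ be its heaviest point. If $\ell\setminus\{x\}$ has mass at least $\alpha$, a group has hull $\ell$ with probability at least $0.9$. Otherwise $x$ has mass more than $\alpha$, and with probability at least $0.9$ the hull is $\{x\}$ or $\ell$, both of which have error at most $\alpha$. In either case, some fixed set with error at most $\alpha$ is the hull with probability at least $0.45$. By a Chernoff bound and Fact~\ref{f:hist}, it is released with probability $1-2\alpha$. Rescale $\alpha$.
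\end{proof}

\section{Learning paths in a forest}\label{sec:forest}

\begin{definition}
The domain of $\Forest_{d,L}$ consists of $\bot$ and the pairs $(j,x)$, where $j\in[d]$ and $x$ is a nonempty binary string of length at most $L$. A concept is given by strings $w^1,\dots,w^d\in\{0,1\}^L$. It labels $(j,x)$ by $1$ if and only if $x$ is a prefix of $w^j$.
\end{definition}

The class has $2^{dL}$ concepts, and $\Forest_{1,L}$ has VC dimension $1$. We start with a protocol. The agents report hashed prefixes, as in the heavy hitters protocol of~\cite{BNST}. The referee decodes a whole path at once, which avoids a union bound over the levels.

\begin{lemma}\label{l:forestub}
$\Forest_{d,L}$ has an $\alpha$-accurate, non-interactive, $\eps$-private learner in the local model with $O(d^2L/\eps^2)$ agents.
\end{lemma}
\begin{proof}
Assume $\alpha\le1/4$. Let $\theta=\alpha/d$ and $t=\lceil8\ln(1/\alpha)/(\theta\lambda)^2\rceil$. Divide the agents into $L$ groups of size $t$.
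\begin{itemize}
\item An agent in group $k$ picks its own uniformly random function $\phi:[d]\times\{0,1\}^k\to\{\pm1\}$. If it holds a positive example $(j,x)$ with $|x|\ge k$, it sets $g=\phi(j,x_{\le k})$. Otherwise it sets $g=0$. It sends $\phi$ and $y=\RR(g)$.
\item For $|v|=k$, the referee lets $\widehat W(j,v)$ be the average of $\phi(j,v)\,y/\lambda$ over group $k$. For each $j$ it finds a string $v^j$ of length between $0$ and $L$ that maximizes
$$\mathrm{score}_j(v)=\sum_{k=1}^{|v|}\bigl(\widehat W(j,v_{\le k})-\theta\bigr).$$
It labels $(j,x)$ by $1$ if and only if $x$ is a prefix of $v^j$.
\end{itemize}
The protocol is $\eps$-private, since $\phi$ is independent of the input.

For the analysis, fix $j$ and write $w=w^j$. Let $W_k$ be the mass of the positive points $(j,x)$ with $|x|\ge k$; it is nonincreasing in $k$. For $|v|=k$, the mean of $\widehat W(j,v)$ is $W_k$ if $v=w_{\le k}$, and is $0$ otherwise. Different levels use different agents. So, by Hoeffding's inequality, a sum of at most $s$ estimates from distinct levels deviates from its mean by $\theta s/2$ in a given direction with probability at most
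\begin{equation}\label{eq:hoeff}
\exp(-s\theta^2t\lambda^2/8)\le\alpha^s .
\end{equation}

\emph{False positives.} Fix a string $x$ that is not a prefix of $w$, and let $i$ be the length of their longest common prefix. Suppose $x$ is a prefix of $v^j$, and let $r=|v^j|-i\ge1$. Since $\mathrm{score}_j(v^j)\ge\mathrm{score}_j(w_{\le i})$, the last $r$ estimates along $v^j$ sum to at least $\theta r$, although their means are $0$. By \eqref{eq:hoeff} and a union bound over the possible strings, this has probability at most $\sum_{r\ge1}2^r\alpha^r\le4\alpha$.

\emph{False negatives.} Let $J$ be the largest $k$ with $W_k\ge2\theta$, or $0$ if there is none. If $v^j$ extends $w_{\le J}$, the false negatives in tree $j$ have mass less than $2\theta$. Otherwise, the longest common prefix of $v^j$ and $w$ has length $J-q$ for some $q\ge1$, and $v^j$ has $r\ge0$ further bits. Let $X$ be the sum of the last $r$ estimates along $v^j$. Let $Y$ be the sum of the last $q$ estimates along $w_{\le J}$, minus its mean. Since $\mathrm{score}_j(v^j)\ge\mathrm{score}_j(w_{\le J})$, we have $X-Y\ge\theta(q+r)$. Hence one of $X$ and $-Y$ is at least $\theta(q+r)/2$. By \eqref{eq:hoeff} and a union bound, this case has probability at most $\sum_{q\ge1,\,r\ge0}2^r\cdot2\alpha^{q+r}\le6\alpha$.

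The expected error is thus at most $4\alpha+2\theta d+6\alpha=12\alpha$. Rescale $\alpha$.
\end{proof}

We next prove lower bounds. For a curator with $d=1$ and $\delta=0$, this is the Littlestone dimension bound of~\cite{FX}.

\begin{lemma}\label{l:forestlb}
Let $L\ge5000$.
\begin{enumerate}
\item If $\delta\le\eps e^{-L/512}$, then every $(\eps,\delta)$-private $(\frac14,\frac14)$-PAC learner for $\Forest_{d,L}$ in the curator model needs $\Omega(dL/\eps)$ examples.
\item $N(\Forest_{1,L})=\Omega(L/\eps^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $w^1,\dots,w^d$ uniformly. To draw an example, choose $j\in[d]$, $k\in[L]$, and $\sigma\in\{0,1\}$ uniformly, and take the point $(j,w^j_{<k}\sigma)$. It is positive exactly when $\sigma=w^j_k$. Let $e_j(h)$ be the error of $h$ conditioned on $j$.

For fixed $h$, the error conditioned on $(j,k)$ is a function of $w^j_{\le k}$ with values in $[0,1]$. Flipping $w^j_k$ flips both labels, so its mean given $w^j_{<k}$ is $1/2$. By the Azuma--Hoeffding inequality, every $h$ that is independent of $w^j$ satisfies
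\begin{equation}\label{eq:azuma}
\Pr[e_j(h)\le15/32]\le e^{-L/512}.
\end{equation}

For Item 1, consider a learner with $M$ examples. Its expected error is at most $7/16$, so $\E e_j\le7/16$ for some $j$. By Markov's inequality, $e_j\le15/32$ with probability at least $1/15$. Also, at most $s=30M/d$ examples come from tree $j$, except with probability $1/30$. So both events hold with probability at least $1/30$. Replacing the examples from tree $j$ by $(\bot,0)$ makes the output independent of $w^j$. By Fact~\ref{f:group} and \eqref{eq:azuma},
$$1/30\le e^{\eps s}(e^{-L/512}+\delta/\eps)\le2e^{\eps s-L/512}.$$
Thus $\eps s\ge L/1024$, that is, $M=\Omega(dL/\eps)$.

For Item 2, replace the inputs of all $N$ agents by $(\bot,0)$. By \eqref{eq:all} and \eqref{eq:azuma},
$$\tfrac34\le e^{1+3\eps^2N-L/512}+\tfrac14+\tfrac1{1000},$$
so $\eps^2N=\Omega(L)$.
\end{proof}

\section{A negative result: Simulating the hybrid model}\label{sec:sim}

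In this section the parameters are admissible, and $\Pi$ is a hybrid learner for an arbitrary class $\cC$. Given a target and a distribution, call a hypothesis \emph{good} if its error is at most $1/100$. To give a party \emph{dummy inputs} is to replace all its inputs by one fixed labeled example.

We first remove the curator.

\begin{lemma}\label{l:simlocal}
If $\eps m\le\Lambda/4$, then $N(\cC)=O(e^{\eps m}n)$. If in addition $\Pi$ is agents-first, then $N(\cC)\le n+O(e^{\eps m}/\eps^2)$.
\end{lemma}
\begin{proof}
Note that $\delta/\eps\le\delta^{3/4}\le e^{-\eps m}/4$. Let $K=\lceil20e^{\eps m}\rceil$. The referee can itself play a curator with dummy inputs. By Fact~\ref{f:group}, such an execution outputs a good hypothesis with probability at least $e^{-\eps m}/4$. The referee runs $K$ such executions with fresh agents, so one of the outputs is good with probability at least $1-e^{-5}$. It then selects among the outputs by Fact~\ref{f:select}, with $O(K/\eps^2)$ more agents.

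If $\Pi$ is agents-first, the referee runs the agents' phase only once. With probability at least $0.98$, it reaches a state from which the real curator leads to a good hypothesis with probability at least $1/2$. From such a state, a dummy curator does so with probability at least $e^{-\eps m}/4$. The referee repeats the curator's phase $K$ times from this state, and selects as before.

Each agent is used once, so both protocols are $(\eps,\delta)$-private. The number $N$ of agents is $O(e^{\eps m}n)$, so $N\delta=O(\delta^{1/4})\le1/1000$, as Definition~\ref{def:main} requires.
\end{proof}

We next remove the agents. With approximate privacy, a curator can imitate $n$ agents using only about $\sqrt n$ examples.

\begin{lemma}\label{l:simapx}
If $\delta>0$, then $M(\cC)=O(m+\sqrt{n\Lambda})$.
\end{lemma}
\begin{proof}
Let $M=\lceil12m+40\sqrt{n\Lambda}\rceil$. Given a database $S$ of size $M$, run $\Pi$ on $m+n$ inputs drawn from $S$ independently with replacement, and return its output $h$.

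For privacy, view each party, together with its sampling, as an interactive mechanism holding $S$. By Fact~\ref{f:sample}, the curator is $(\eps/2,\delta)$-private and each agent is $(6\eps/M,\delta/20)$-private. By Fact~\ref{f:comp} with $\delta'=\delta$, the agents together are $(\eps/2,n\delta/4)$-private, because
$$6\eps\sqrt{2n\Lambda}/M+72n\eps^2/M^2\le\eps/2.$$
Changing the database first for the curator and then for the agents shows that the algorithm is $(\eps,n\delta)$-private. Recall that $n\delta\le\sqrt\delta$.

For accuracy, the inputs of $\Pi$ are i.i.d.\ from the empirical distribution of $S$. So the expected error of $h$ on $S$ is at most $1/50$. Now exchange a random entry of $S$ with a fresh example. By symmetry and privacy, the expected error of $h$ on the fresh example is at most $e^\eps/50+n\delta\le1/16$. Markov's inequality completes the proof.
\end{proof}

The last simulation builds a probabilistic representation of $\cC$, as in~\cite{BNS13}.

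\begin{lemma}\label{l:simpure}
$M(\cC)=O(m+\eps n)$.
\end{lemma}
\begin{proof}
Let $k=1+3\eps^2n+\eps m$. If $k>\Lambda/2$, then $\sqrt{n\Lambda}\le\sqrt{2nk}=O(m+\eps n)$, and Lemma~\ref{l:simapx} applies. So assume $k\le\Lambda/2$, which gives $\delta/\eps\le\delta^{3/4}\le e^{-k}/4$.

If the agents get dummy inputs, then by \eqref{eq:all} the output is good with probability at least $e^{-1-3\eps^2n}/2$. If the curator also gets dummy inputs, then by Fact~\ref{f:group} this probability is at least $e^{-k}/2-\delta/\eps\ge e^{-k}/4$. Such an execution uses no data. The learner performs $\lceil20e^k\rceil$ of them and selects among their outputs by Fact~\ref{f:exp}. This takes $O(k/\eps)=O(m+\eps n)$ examples.
\end{proof}

\section{The optimal separations}

We now combine the protocols, the lower bounds, and the simulations.

\begin{theorem}\label{thm:main}
For all admissible $\eps,\delta,m,n$, the following hold, where $\cC$ ranges over the classes that have a hybrid learner.
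\begin{enumerate}
\item $\sup M(\cC)=\Theta\bigl(m+\min\{\eps n,\sqrt{n\Lambda}\}\bigr)$.
\item If $\eps m\le\Lambda/4$, then $\sup N(\cC)=2^{\Theta(\eps m)}\,n$.
\item If $\eps m\le\Lambda/4$ and the hybrid learner is required to be non-interactive, or only agents-first, then $\sup N(\cC)=\Theta(n)+2^{\Theta(\eps m)}/\eps^2$.
\item If $\eps m\ge C_0\Lambda$, then $\sup N(\cC)=\infty$, even for non-interactive hybrid learners.
\end{enumerate}
In each of Items 2--4, the classes that give the lower bound on $N(\cC)$ also give the lower bound in Item 1. The lower bounds in Items 1--3 use only $\eps$-private hybrid learners, and do not need the condition $\eps m\le\Lambda/4$. For $\delta=0$, the classes have VC dimension at most $5$.
\end{theorem}
\begin{proof}
The upper bounds are Lemmas~\ref{l:simlocal}, \ref{l:simapx}, and~\ref{l:simpure}.

For the lower bounds, set $\alpha=10^{-5}$. Let $\gamma>0$ be a small absolute constant, and take $C_0$ large in terms of $\gamma$. We define four classes, each with an $\alpha$-accurate learner that uses at most $m/4$ of the curator's examples and at most $n/4$ agents.
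\begin{itemize}
\item $\cC_1=\Forest_{d_1,L_1}$, with $L_1=\lfloor\min\{\gamma\eps m,\Lambda\}\rfloor$ and $d_1=\lfloor\gamma\eps m/L_1\rfloor$. The curator learns it by Fact~\ref{f:exp}.
\item $\cC_2=\Forest_{d_2,L_2}$, with $L_2=\lfloor\min\{\gamma\eps^2n,\Lambda\}\rfloor$ and $d_2=\lfloor\sqrt{\gamma\eps^2n/L_2}\rfloor$. The agents learn it by Lemma~\ref{l:forestub}.
\item $\cC_3=\Forest_{1,L_3}$, with $L_3=\lfloor\gamma\eps^2n\rfloor$. The agents learn it by Lemma~\ref{l:forestub}.
\item $\cC_4=\Lines_p$. Let $K=\lceil e^{\gamma\eps m}\rceil$. For Item 2, take a prime $p\in[Ks/2,Ks]$ with $s=\lfloor\gamma\eps^2n\rfloor$, and use Lemma~\ref{l:linesub}. For Item 3, do the same with $s=1$. For Item 4, take $p$ arbitrarily large and use Lemma~\ref{l:linesapx}.
\end{itemize}

Let $\cC$ be the class on the disjoint union of the four domains whose concepts restrict to an arbitrary concept of $\cC_i$ on the $i$th domain. To learn $\cC$, run the four learners on disjoint quarters of the data. In the $i$th run, examples from the other domains are replaced by $(\bot,0)$. The combined hypothesis has expected error at most $4\alpha$, so by Markov's inequality this is a hybrid learner. It is non-interactive for Items 3 and 4, and $\eps$-private for Items 2 and 3. When $\delta=0$ we have $d_1=d_2=1$, so the VC dimension is at most $1+1+1+2$.

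A learner for $\cC$ is also a learner for each $\cC_i$. All three depths are at least $5000$, since $C_0$ is large and $\Lambda\ge2\ln n$. For $i=1,2$ we have $\sqrt\delta/\eps\le\delta^{1/4}\le e^{-L_i/4}$, so Lemma~\ref{l:forestlb} applies to $(\eps,\sqrt\delta)$-private curators. It gives
$$M(\cC)=\Omega(d_1L_1/\eps)=\Omega(m)\quad\text{and}\quad M(\cC)=\Omega(d_2L_2/\eps)=\Omega\bigl(\min\{\eps n,\sqrt{n\Lambda}\}\bigr).$$
Lemma~\ref{l:forestlb} also gives $N(\cC)\ge N(\cC_3)=\Omega(n)$. Finally, Lemma~\ref{l:lineslb} gives $N(\cC)\ge p/(120\eps^2)$. This is $2^{\Omega(\eps m)}n$ for Item 2, is $2^{\Omega(\eps m)}/\eps^2$ for Item 3, and is arbitrarily large for Item 4.
\end{proof}

Comparing Items 2 and 3 shows that the order of interaction matters for PAC learning itself.

\begin{corollary}
Let $\delta=0$ and $\eps^2n\ge e^{\eps m}$, with admissible parameters. There is a class that has a hybrid learner with $m$ examples and $n$ agents, but for which every agents-first hybrid learner with $m$ examples needs $2^{\Omega(\eps m)}n$ agents.
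\end{corollary}
\begin{proof}
Take the class from Item 2. An agents-first learner with $n'\ge n$ agents gives $2^{\Omega(\eps m)}n\le N(\cC)\le n'+O(n)$, by Lemma~\ref{l:simlocal}. A learner with fewer than $n$ agents can be padded with idle ones.
\end{proof}

\appendix

\section{Simulating fully interactive local protocols}\label{sec:sq}

A local protocol is \emph{sequential} if each agent speaks once. A \emph{statistical query} of tolerance $\tau$ returns $Dg\pm\tau$ for a chosen $g:Z\to[-1,1]$. Joseph, Mao, and Roth~\cite{JMR} showed that sequential protocols can need exponentially more agents than general ones, and asked whether the gap can be larger. We show that for pure privacy it cannot, and that an exponential gap requires exponentially long inputs. The proof uses multiplicative weights in the way Feldman~\cite{Feldman} reduces search problems to decision problems, and rejection sampling as in~\cite{KLNRS,JMNR}.

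\begin{theorem}
Let $\Pi$ be an $(\eps,\delta)$-private local protocol with $n$ agents on a domain $Z$. Let $0<\xi<1$ and $\delta\le\xi^2/(64n)$. Each of the following can sample from $\Pi(D)$, for every unknown $D$, up to total variation distance $\xi$.
\begin{enumerate}
\item An $\eps$-private sequential protocol with $O(1+\eps^2n^2\log|Z|/\xi^4)$ agents, each sending one bit.
\item An algorithm that makes $O(1+\eps^4n^2\log|Z|/\xi^4)$ statistical queries of tolerance $\xi^2/(192\eps^2n)$.
\end{enumerate}
If $\delta=0$, an $\eps$-private sequential protocol can sample from $\Pi(D)$ exactly, using $n(2e^\eps)^n$ agents in expectation.
\end{theorem}
\begin{proof}
Let $U_1$ be uniform on $Z$. For $t=1,\dots,T$, the referee draws $g_t\sim\nu_{U_t}$ as in Lemma~\ref{l:query}, and obtains an estimate $y_t$ of $Dg_t$. It sets
$$\ell_t=(U_tg_t-y_t)\,g_t,\qquad U_{t+1}(z)\propto U_t(z)\,e^{-\eta\ell_t(z)}.$$
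At the end it picks $t$ uniformly and samples from $\Pi(U_t)$ on its own.

Let $\Delta_t=U_tg_t-Dg_t$. If $|\ell_t|\le G$ and $\eta=\sqrt{2\ln|Z|/T}/G$, the regret bound for multiplicative weights \cite[Theorem~2.2]{CL} gives
$$\frac1T\sum_t(U_tg_t-y_t)\Delta_t=\frac1T\sum_t(U_t\ell_t-D\ell_t)\le G\sqrt{2\ln|Z|/T}.$$
For Item 1, let $y_t=\RR(g_t(z))/\lambda$, where $z$ is the input of a fresh agent. This estimate is unbiased and we may take $G=6/\eps$. Hence $\E\Delta_t^2\le(6/\eps)\sqrt{2\ln|Z|/T}$ for uniform $t$. For Item 2, let $y_t$ be the answer to the query $g_t$, clipped to $[-1,1]$. Then $G=2$ and $\E\Delta_t^2\le2\sqrt{2\ln|Z|/T}+2\tau$. In both cases the stated parameters give $24n\eps^2\,\E\Delta_t^2\le\xi^2/2$. By Lemma~\ref{l:query}, $\E H^2(\Pi(D),\Pi(U_t))\le\xi^2$, and the claim follows by convexity.

Now let $\delta=0$ and fix $z_0\in Z$. The referee draws $\pi$ from the distribution $Q$ of transcripts when all inputs are $z_0$. By privacy, the support of $Q$ contains that of $\Pi(D)$. For each $i\in[n]$, a fresh agent with input $z$ accepts with probability
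$$b_i(z)=\frac{q_i(\pi,z)}{2e^\eps\,q_i(\pi,z_0)},$$
with $q_i$ as in \eqref{eq:product}. Privacy of $\Pi$ gives $b_i\le1/2$ and $b_i(z)\le e^\eps b_i(z')$ for all $z,z'$. Together these imply $1-b_i(z)\le e^\eps(1-b_i(z'))$, so the agent's bit is $\eps$-private. By \eqref{eq:product}, the probability that $\pi$ is drawn and all $n$ agents accept is $(2e^\eps)^{-n}\,\Pi(D)(\pi)$. The referee repeats until all accept, and outputs $\pi$.
\end{proof}

\end{document}
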